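# Sharp growth and a Weyl law for indeterminate moment problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berg and Szwarc computed the order of $P(z)=(\sum|P_n(z)|^2)^{1/2}$ for log-convex or log-concave recurrence coefficients. Under weaker hypotheses we determine the maximum modulus of $P$ itself, up to a bounded factor. The lower bound holds for every moment problem. We also compare the spectrum of an arbitrary indeterminate problem with an explicit sum of arcsine laws. This gives the order, the type and the eigenvalue asymptotics for slowly varying coefficients, including critical ones.

## 1. Setting and known results

Let $a_n\in\mathbb R$, $b_n>0$ and $b_{-1}=1$. The polynomials $P_n,Q_n$ solve
$$zu_n=b_nu_{n+1}+a_nu_n+b_{n-1}u_{n-1}\tag{1}$$
with $(P_{-1},P_0)=(0,1)$ and $(Q_{-1},Q_0)=(-1,0)$. Put
$$P(z)^2=\sum_{n\ge0}|P_n(z)|^2,\qquad M(r)=\sup_{|z|\le r}P(z),\qquad \ell_n=P_n(0)^2+Q_n(0)^2 .$$

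We use the following classical facts [A, BP]. The problem is indeterminate if and only if $\sum\ell_n<\infty$, or equivalently if $P$ is finite everywhere. In that case the series
$$B(z)=-1+z\sum Q_n(0)P_n(z),\qquad D(z)=z\sum P_n(0)P_n(z)$$
converge locally uniformly. The function $B$ has zero exponential type, and its zeros $z_k$ are real and simple. They form the spectrum of one self-adjoint extension of the Jacobi matrix, and the other spectra interlace with it. The functions $B$ and $P$ have the same order $\rho$ and type $\tau$.

Let $n_\pm(r)=\#\{k:0<\pm z_k\le r\}$ and $\mathcal E(b_n)=\inf\{p>0:\sum b_n^{-p}<\infty\}$. The strongest earlier results known to me are these.

1. Extending a method of Berezanskiĭ, Berg and Szwarc [BS] proved $\rho=\mathcal E(b_n)$ under the hypothesis
$$\sum\frac{1+|a_n|}{\sqrt{b_nb_{n-1}}}<\infty,\qquad (b_n)\text{ eventually log-convex or log-concave}.\tag{BS}$$
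They also found the logarithmic and double logarithmic orders. Their bounds do not determine the type. Later variants are surveyed in [RW]. Reiffenstein [R2] proved $\rho\ge\mathcal E(b_n)$ for every indeterminate problem.

2. Langer, Reiffenstein and Woracek [LRW] estimate $\log|B(ir)|$ up to multiplicative constants for arbitrary data. Their estimate is in terms of the canonical system built from $P_n(0),Q_n(0)$. Earlier bounds are in [Ro, PRW].

3. Consider the class
$$b_n=n^{\beta}\Big(x_0+\frac{x_1}n+\frac{x_2}{n^2}+O(n^{-2-\epsilon})\Big),\quad a_n=n^{\beta'}\Big(y_0+\frac{y_1}n+\frac{y_2}{n^2}+O(n^{-2-\epsilon})\Big),\tag{P}$$
with $x_0,\epsilon>0$ and $y_0\ne0$. Pruckner [P] characterized indeterminacy in this class, and he and Reiffenstein [R1] found the order in all cases. They bound the spectral density or $\log M$, but with non-matching constants.

4. Apart from explicitly solvable examples, the exact type is known for polynomial birth and death rates. This was Valent's conjecture, proved by Bochkov [Bo].

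## 2. New results

Define
$$\lambda_n(r)=\frac r{2b_n}+\sqrt{1+\frac{r^2}{4b_n^2}},\qquad \Pi(r)=\prod_{n\ge0}\lambda_n(r)=\exp\sum_{n\ge0}\operatorname{arsinh}\frac r{2b_n}.$$
We sometimes assume the following quantitative form of indeterminacy:
$$\sum_{n\ge N}\ell_n=O(N^{-\alpha})\quad\text{for some }\alpha>0.\tag{T}$$

**Theorem 1.**

(a) *For every moment problem and every $z$, we have $P(z)\ge \Pi(|\operatorname{Im}z|)/\sqrt2$.*

(b) *Suppose that*
$$\sum\frac1{b_n}<\infty,\qquad\sum\frac{|a_n|}{\sqrt{b_nb_{n-1}}}<\infty,\qquad\sum\log^+\frac{b_n^2}{b_{n-1}b_{n+1}}<\infty .$$
*Then there is a constant $C$ such that*
$$\Pi(r)/\sqrt2\le M(r)\le C\,\Pi(r)\qquad(r\ge0).$$

(c) *Suppose that $\sum|a_n|/b_n<\infty$. If $(b_n)$ is eventually nondecreasing and* (T) *holds, then*
$$\log M(r)=\log\Pi(r)+O(\log r).$$
*Both conditions hold whenever $\liminf n(b_{n+1}/b_n-1)>1$.*

(d) *In* (c), *condition* (T) *cannot be replaced by indeterminacy. For each $\beta>1$ there is an indeterminate problem of order $1$ with $a_n=0$ and with $b_n\sim n^\beta$ eventually increasing.*

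Hypothesis (BS) implies the hypotheses of (b). Indeed, it makes $(b_n)$ eventually increasing [BS, Lemma 4.1], and the third series then either terminates or telescopes. The converse fails: (b) covers the non-monotone sequence $b_n=(n+1)^2e^{3\sin\log(n+1)}$. Part (c) needs no condition on second differences.

For $0<p<1$ we have $\int_0^\infty r^{-1-p}\log\Pi(r)\,dr=c_p\sum b_n^{-p}$. So under (b) or (c) we get $\rho=\mathcal E(b_n)$ and, if $\rho>0$,
$$\tau=\limsup_{r\to\infty}\,r^{-\rho}\sum_n\operatorname{arsinh}\frac r{2b_n}.$$
The logarithmic and double logarithmic orders and types are likewise those of $\Pi$.

### Arbitrary diagonals

Consider any indeterminate problem and put $s_n=b_{n-1}+b_n$. Choose real numbers $t_n\neq\pm1$ such that the sequence
$$h_n=\frac1{s_n\sqrt{|1-t_n^2|}}$$
is summable. The choice $t_n=0$ is always allowed, by Theorem 1(a). The useful choice is a smooth approximation to $a_n/s_n$.

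Let $\omega_n$ be the arcsine law on $[s_n(t_n-1),s_n(t_n+1)]$. This is the distribution of $s_n(t_n+\cos\phi)$ for $\phi$ uniform on $[0,\pi]$. Put
$$\omega=\sum_n\omega_n,\qquad S(z)=\sum_n\int\frac{d\omega_n(x)}{z-x},$$
$$U(z)=\sum_n\int\log\Big|1-\frac zx\Big|\,d\omega_n(x)=\sum_n\big[g(z/s_n-t_n)-g(t_n)\big],$$
where $g(w)=\log|w+\sqrt{w^2-1}|\ge0$ is the Green function of $[-1,1]$.

We measure the local irregularity of the coefficients by
$$v_n=\Big|\log\frac{b_n}{b_{n-1}}\Big|+\Big|\log\frac{b_{n+1}}{b_n}\Big|+\frac{|t_{n+1}-t_n|}{\big|1-|t_n|\big|}+h_n|a_n-s_nt_n| .$$
Let $E(r)$ be the least number of pieces in a partition of $\mathbb N_0$ into intervals $I$, each of which is

- *slow*: $\sum_{I}\min(1,v_n)\le1$, or
- *light*: $r\sum_I(\ell_n+h_n)\le1$.

We show in Section 3 that, for every $N$,
$$E(r)\le2+2\sum_{n<N}v_n+2r\sum_{n\ge N}(\ell_n+h_n).\tag{2}$$
For $0<\sigma<1$ let $\Gamma_\sigma=\{z\ne0:\operatorname{Im}z\ge\sigma|z|\}$.

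**Theorem 2.** *For every indeterminate problem and every such choice of $(t_n)$,*
$$\Big|\frac{B'(z)}{B(z)}-S(z)\Big|\le C_\sigma\frac{E(|z|)}{|z|}\qquad(z\in\Gamma_\sigma),\tag{3}$$
*where $C_\sigma$ depends only on $\sigma$. As $z\to\infty$ in $\Gamma_\sigma$, both $\log|B(z)|$ and $\log P(z)$ equal*
$$U(z)+O\Big(\int_1^{|z|}E(r)\,\frac{dr}r\Big).\tag{4}$$

The theorem gives exact asymptotics when $E$ is small compared with the main term. For very irregular coefficients the error may dominate, so it complements [LRW].

Put $L_n=s_n(1+|t_n|)$ and $m_n=s_n\big|1-|t_n|\big|$, and let
$$\rho_*=\inf\Big\{p\in(0,1]\setminus\{\tfrac12\}:\ \sum L_n^{-p}(L_n/m_n)^{(p-1/2)_+}<\infty\Big\}.$$
For $p=1$ this series is $\sum h_n$, so the set is nonempty.

**Corollary 3.**

(a) *If $E(r)=O(r^q)$ with $q>0$, then $\max(\rho,q)=\max(\rho_*,q)$.*

(b) *If $0<\rho<1$ and $E(r)=o(r^\rho)$, then*
$$\tau=\sup_{0<\theta<\pi}\limsup_{r\to\infty}r^{-\rho}U(re^{i\theta}).$$

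(c) *This formula for $\tau$ holds, with $t_n=t$, whenever $0<\rho<1$, $b_{n+1}/b_n\to1$, $a_n/s_n\to t\in(-1,1)$ and $\ell_n=O(1/b_n)$.*

(d) *Let $\varphi$ be regularly varying with index in $(0,1]$, and let $E=o(\varphi)$. If $\omega\{0<\pm x\le r\}/\varphi(r)\to\Delta_\pm<\infty$, then $n_\pm(r)/\varphi(r)\to\Delta_\pm$.*

We obtain exact constants throughout the class (P). By scaling and reflection we may assume $x_0=1$ and $y_0>0$. We use the following facts about indeterminate problems in this class, from [P, Theorems 1 and 2, and Step 1 of their proofs].

- We have $\beta>1$ and $t:=\lim a_n/(2b_n)\in[0,1]$.
- If $t=1$, then $s_n-a_n=\gamma n^{\beta-1}+O(n^{\beta-2})$. Here either $\gamma>0$ and $\beta>3/2$, or $\gamma=0$ and $\beta>2$.
- For some $a>1$ we have $\ell_n=O(n^{-a}\log^2n)$. In particular (T) holds.

**Corollary 4.** *For every such indeterminate problem one can choose $(t_n)$ so that $\log P(z)=U(z)+O(\log^2|z|)$ in each $\Gamma_\sigma$. Moreover:*

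(i) *If $t<1$ or $\beta>2$, then $n_\pm(r)/r^{\rho}\to\Delta_\pm$, where $\rho=1/\beta$ and*
$$\Delta_\pm=\frac1\pi\int_{\{\phi\in(0,\pi):\ \pm(t+\cos\phi)>0\}}|2t+2\cos\phi|^{-\rho}\,d\phi .$$

(ii) *If $t=1$ and $\beta=2$, then $n_+(r)\sim\frac1{2\pi}\sqrt r\log r$ and $n_-(r)=o(n_+(r))$.*

(iii) *If $t=1$ and $3/2<\beta<2$, then $n_\pm(r)/r^\rho\to\Delta_\pm$, where $\rho=1/(2\beta-2)$ and*
$$\Delta_+=\frac{\gamma^{1/2-\rho}}\pi\operatorname{Beta}(\rho-\tfrac12,1-\rho),\qquad\Delta_-=\frac{\gamma^{1/2-\rho}}\pi\operatorname{Beta}(\tfrac12,1-\rho).$$

*In case* (ii) *the type is infinite. In cases* (i) *and* (iii),
$$\tau=\frac\pi{\sin\pi\rho}\max_{0\le\theta\le\pi}\big[\Delta_+\cos\rho(\pi-\theta)+\Delta_-\cos\rho\theta\big].\tag{5}$$

For $t=0$ this gives $\tau=\frac12\operatorname{Beta}(\rho/2,1-\rho)$. For $t=1$ and $\beta>2$ it gives $\tau=\operatorname{Beta}(\rho,1-2\rho)$, which contains the theorem of [Bo].

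## 3. Preliminaries

**Variation of constants** (cf. [A, BS]). Let $\xi_k=(P_k(0),Q_k(0))$ and $(x,y)^\perp=(-y,x)$. A dot denotes the bilinear product on $\mathbb C^2$. Constancy of the Wronskian gives $b_k\,\xi_k^\perp\cdot\xi_{k+1}=1$.

For a solution $u$ of (1), define $c_k\in\mathbb C^2$ by $c_k\cdot\xi_k=u_k$ and $c_k\cdot\xi_{k+1}=u_{k+1}$. Then $(c_k-c_{k-1})\cdot\xi_k=0$, and (1) gives $b_k(c_k-c_{k-1})\cdot\xi_{k+1}=zu_k$. Hence
$$c_k=c_{k-1}+zu_k\xi_k^\perp,\qquad u_k=c_{k-1}\cdot\xi_k,\qquad|c_k-c_{k-1}|\le|z|\,\ell_k|c_{k-1}|.\tag{6}$$
For $u_k=P_k(z)$ we have $c_{-1}=(1,0)$. In the indeterminate case, $c_k\to(-B,D)$.

**Cutting.** Suppose nonnegative numbers, indexed by an interval of $\mathbb N_0$, have sum $V$. One can delete at most $V/\varepsilon$ indices so that each remaining run of consecutive indices has sum at most $\varepsilon$. To do so, scan from the left, delete an index as soon as it makes the running sum exceed $\varepsilon$, and restart the sum.

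Singletons are slow. So cutting $[0,N)$ and $[N,\infty)$ with $\varepsilon=1$ proves (2).

## 4. Proof of Theorem 1

Write $\Pi_n=\lambda_0\cdots\lambda_{n-1}$, and note that $\lambda_n-\lambda_n^{-1}=r/b_n$.

### Part (a)

The argument sharpens the usual proof of Carleman's criterion. It is related in spirit to the inequalities of Deift and Simon [DS] for ergodic Jacobi matrices.

By symmetry assume $r=\operatorname{Im}z\ge0$. Put $T_n=\sum_{k\le n}|P_k(z)|^2$ and $\Sigma_n=T_n+T_{n-1}$, so that $\Sigma_0=1$. The Christoffel–Darboux formula reads $rT_n=b_n\operatorname{Im}(P_{n+1}\overline{P_n})$. Since $\lambda_n^2-1=\lambda_nr/b_n$,
$$\Sigma_{n+1}-\lambda_n^2\Sigma_n=|P_{n+1}|^2+\lambda_n^2|P_n|^2-2(\lambda_n^2-1)T_n=|P_{n+1}-i\lambda_nP_n|^2\ge0 .$$
Thus $2T_n\ge\Sigma_n\ge\Pi_n^2$. Let $n\to\infty$. ∎

### Part (b)

It suffices to consider $r\ge1$. Let $|z|\le r$, and put
$$f_n=|P_n(z)|/\Pi_n,\qquad\delta_n=1-\lambda_n^{-2}=\frac r{b_n\lambda_n}.$$
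Constants below are independent of $n$, $z$ and $r$. From (1),
$$f_{n+1}\le\Big(\delta_n+\frac{|a_n|}{b_n\lambda_n}\Big)f_n+\frac{\delta_n}{\delta_{n-1}}(1-\delta_{n-1})f_{n-1}\qquad(n\ge1).\tag{7}$$
For each fixed $n$, the quantity $f_n$ is bounded in $z$ and $r$, because $\deg P_n=n$ and $\lambda_k\ge r/b_k$. Each fixed $\delta_n$ is bounded away from $0$.

Write $\log\delta_n=\psi(\log(b_n/r))$, where $\psi(x)=\log(1-\lambda^{-2})$ and $\lambda>1$ solves $\lambda-\lambda^{-1}=e^{-x}$. Differentiation gives $\psi'(x)=-2/(1+\lambda^2)$. So $\psi$ is concave and $-1<\psi'<0$. The tangent line at $\log(b_{n-1}/r)$ therefore gives
$$\frac{\sqrt{\delta_n\delta_{n-2}}}{\delta_{n-1}}\le\eta_n:=\max\Big(1,\frac{b_{n-1}}{\sqrt{b_nb_{n-2}}}\Big)\qquad(n\ge2).$$

Put $F_n=f_n/\sqrt{\delta_{n-1}}$ and $\varepsilon_n=|a_n|/\sqrt{b_nb_{n-1}}$. For $n\ge2$, (7) yields
$$F_{n+1}\le\eta_nX_n+\varepsilon_nF_n,\qquad X_n:=\sqrt{\delta_n\delta_{n-1}}\,F_n+(1-\delta_{n-1})F_{n-1}.$$
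By the Cauchy–Schwarz inequality, $X_n^2\le\delta_nF_n^2+(1-\delta_{n-1})F_{n-1}^2$. Define
$$G_n=\big(F_n^2+(1-\delta_{n-1})F_{n-1}^2\big)^{1/2}.$$
Then $X_n^2+(1-\delta_n)F_n^2\le G_n^2$. The triangle inequality in $\mathbb R^2$ now gives $G_{n+1}\le(\eta_n+\varepsilon_n)G_n$.

By hypothesis $\prod(\eta_n+\varepsilon_n)<\infty$, and $G_2$ is bounded. So $F_n^2\le C$ for all $n\ge1$, that is,
$$|P_n(z)|^2\le C\delta_{n-1}\Pi_n^2=C(\Pi_n^2-\Pi_{n-1}^2).$$
Summing over $n$ gives the upper bound. The lower bound is (a). ∎

### Part (c)

Condition (T) implies indeterminacy, so $\Pi$ is finite by (a). For large $n$ we have $\delta_n\le\delta_{n-1}$, so the two coefficients in (7) add up to at most $1+|a_n|/b_n$. Hence $f_n\le C$, and $|P_n(z)|\le C\Pi(r)$ for all $n$.

Take $N=\lceil r^{1/\alpha}\rceil$. The first identity in (6) gives
$$|c_n|\le Cr\sqrt N\,\Pi(r)\qquad(n<N).$$
Since $r\sum_{n\ge N}\ell_n\le C$, the inequality in (6) extends this bound to all $n$, with a larger constant. Finally, $P(z)^2\le\sup_n|c_n|^2\sum\ell_n$. Together with (a), this proves the estimate.

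Now suppose $\liminf n(b_{n+1}/b_n-1)>q>1$. For large $n$,
$$\frac{b_{n-1}}{b_n}\le\Big(\frac{n-1}{n+1}\Big)^{q/2}<1 .$$
If $u$ solves (1) at $z=0$, then $Y_n=n^{q/2}|u_n|$ eventually satisfies $Y_{n+1}\le Y_{n-1}+C(|a_n|/b_n)Y_n$. So $(Y_n)$ is bounded. Thus $\ell_n=O(n^{-q})$, and (T) holds. ∎

### Part (d)

Let $(\ell_n)$ be any positive sequence with $\ell_0=1$. Put $a_n=0$ and $b_n=(\ell_n\ell_{n+1})^{-1/2}$. By (1), $\xi_n=(\pm\sqrt{\ell_n},0)$ for even $n$ and $\xi_n=(0,\pm\sqrt{\ell_n})$ for odd $n$. So we may prescribe $(\ell_n)$.

Let $\mu_j=1/(j\log^2j)$ and define the tent functions
$$\chi_j(x)=\big((\beta-1)\,j!+\log\mu_j-(\beta-\tfrac12)|x-j!|\big)_+ .$$
Choose an even $j_0$ so large that, for $j\ge j_0$, their supports are disjoint and contain $[j!,j!+\log2]$. Put $\chi=\sum_{j\ge j_0}(-1)^j\chi_j$ and
$$\ell_n=n^{-\beta}\exp\big((-1)^n\chi(\log n)\big)\qquad(n\ge1).$$
The function $\chi$ is Lipschitz with constant $\beta-\frac12$. Therefore $b_n=n^\beta(1+O(1/n))$, and $b_{n+1}^2/b_n^2=\ell_n/\ell_{n+2}>1$ for $n\ge1$.

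If $x=\log n$ lies in the support of $\chi_j$, then
$$n\ell_n\le\mu_j\,e^{-(\beta-1)(x-j!)-(\beta-1/2)|x-j!|}\le\mu_je^{-|x-j!|/2},$$
and the first inequality is an equality when $n\equiv j\pmod 2$. So the $j$th tent contributes $O(\mu_j)$ to $\sum\ell_n$, and the problem is indeterminate. The indices of parity $j$ in this tent contribute at least $c\mu_j$, with $c>0$ fixed.

For $z=iy$ with $y>0$, write $c_n=(X,iY)$. By (6), we start from $(X,Y)=(1,0)$. An even step adds $y\ell_nX$ to $Y$, and an odd step adds $y\ell_nY$ to $X$. Passing through $2k$ tents gives
$$|B(iy)|\ge\prod_{j=j_0}^{j_0+2k-1}(cy\mu_j).$$
Choose $k\asymp y/\log^2y$ so that every factor is at least $e$. Then $\log|B(iy)|\ge c'y/\log^2y$ for large $y$, and $\rho=1$. ∎

## 5. Proof of Theorem 2

Partitions adapted to $|z|$ are used in [Ro, LRW]. Superpositions of arcsine laws describe the rescaled zeros of $P_n$ in the theorem of Kuijlaars and Van Assche [KV]. On slow intervals we use a discrete Liouville–Green argument. We work with logarithmic derivatives, because each cut then costs only $O(1/\operatorname{Im}z)$.

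For $z$ in the upper half-plane $\mathbb C_+$ put, with principal square roots,
$$w_k=z/s_k-t_k,\qquad\kappa_k=\sqrt{w_k-1}\sqrt{w_k+1},\qquad\zeta_k=w_k+\kappa_k .$$
Both $\kappa_k$ and $\zeta_k$ map $\mathbb C_+$ into itself. Also $|\zeta_k|>1$, $\zeta_k^{-1}=w_k-\kappa_k$, and
$$\frac{\zeta_k'}{\zeta_k}=\frac1{s_k\kappa_k}=\int\frac{d\omega_k(x)}{z-x}.$$
For $z\in\Gamma_\sigma$ and real $x$ we have $|z-x|\ge\sigma\max(|z|,|x|)$. Hence
$$|w_k\mp1|\ge\sigma\max\big(|z|/s_k,\,|t_k\pm1|\big),\qquad|s_k\kappa_k|^{-1}\le h_k/\sigma.\tag{8}$$
So the series $S$ converges uniformly in $\Gamma_\sigma$, and $U(z)=\operatorname{Re}\int_0^zS$ along the ray.

Call a holomorphic function on $\mathbb C_+$ *tame* if it is a nonzero real constant or if its imaginary part never vanishes. By the Schwarz–Pick lemma, a tame function $f$ satisfies
$$|f'(z)/f(z)|\le1/\operatorname{Im}z.\tag{9}$$

For a finite interval $I$, let $J_I$ be the corresponding principal submatrix of the Jacobi matrix. Put
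$$R_I(z)=\frac{d}{dz}\log\det(z-J_I)-\sum_{k\in I}\frac1{s_k\kappa_k},\qquad R_\emptyset=0 .$$

**Lemma.** *There are $\varepsilon\in(0,1)$ and $C$, depending only on $\sigma$, with the following property. If $z_0\in\Gamma_\sigma$ and*
$$|z_0|\sum_I(\ell_k+h_k)\le\varepsilon\qquad\text{or}\qquad\sum_Iv_k\le\varepsilon,$$
*then $|R_I(z_0)|\le C/\operatorname{Im}z_0$.*

*Proof.* Let $I=[j,n]$ and $y=\operatorname{Im}z_0$. Let $u$ solve (1) with $u_{j-1}=0$ and $u_j=1$. Then $u_{n+1}$ is a positive constant multiple of $\det(z-J_I)$. By induction from (1), $u_{n+1}/u_n$ maps $\mathbb C_+$ into itself.

Every nonzero $e\in\mathbb R^2$ is a real linear combination of $\xi_n$ and $\xi_{n+1}$. Consequently
$$(c_n\cdot e)/u_{n+1}\ \text{ is tame.}\tag{10}$$

Let $\mathcal D$ be the disc $|z-z_0|\le y/2$. It lies in $\Gamma_{\sigma/3}$. If $f$ is holomorphic and $|f-1|\le\frac12$ on $\mathcal D$, then Cauchy's estimate gives $|f'/f|(z_0)\le2/y$.

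*First case.* The vector $c_{j-1}$ is real, nonzero and independent of $z$. By (6),
$$|c_n-c_{j-1}|\le(e^{2\varepsilon}-1)|c_{j-1}|\quad\text{on }\mathcal D.$$
For small $\varepsilon$, the function $f=c_n\cdot c_{j-1}/|c_{j-1}|^2$ therefore satisfies $|f-1|\le\frac12$ on $\mathcal D$. With (9) and (10) we get $|u_{n+1}'/u_{n+1}|(z_0)\le3/y$. By (8), the sum in $R_I(z_0)$ has modulus at most $\varepsilon/(\sigma y)$.

*Second case.* Put $d_k=a_k-s_kt_k$ and $p_k=(w_ku_k-u_{k-1})/\kappa_k$. Since $s_k=b_{k-1}+b_k$, equation (1) becomes
$$b_k(u_{k+1}-w_ku_k)=b_{k-1}\kappa_kp_k-d_ku_k .$$
Using $\kappa_k^2=w_k^2-1$, we obtain the exact factorization
$$\binom{u_{k+1}}{p_{k+1}}=\begin{pmatrix}1&0\\ \frac{w_{k+1}-w_k}{\kappa_{k+1}}&\frac{\kappa_k}{\kappa_{k+1}}\end{pmatrix}\begin{pmatrix}w_k&\kappa_k\\ \kappa_k&w_k\end{pmatrix}\begin{pmatrix}1&0\\ -\frac{d_k}{b_k\kappa_k}&\frac{b_{k-1}}{b_k}\end{pmatrix}\binom{u_k}{p_k}.\tag{11}$$

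We claim that, for $k\in I$ and $z\in\mathcal D$, both outer matrices are $\mathrm{Id}+O(v_k)$. All implied constants depend only on $\sigma$.

The ratios $b_{k-1}/b_k$ and $s_k/s_{k+1}$ are $1+O(v_k)$. By (8), $|d_k/(b_k\kappa_k)|\le Ch_k|d_k|\le Cv_k$. This handles the right-hand matrix. Again by (8),
$$|w_{k+1}-w_k|\le Cv_k\Big(\frac{|z|}{s_k}+\big|1-|t_k|\big|\Big)\le C'v_k\min_\pm|w_k\pm1|\le C'v_k|\kappa_k| .$$
Thus $(w_{k+1}\pm1)/(w_k\pm1)=1+O(v_k)$. The quotient of the corresponding principal roots has positive real part, so it too is $1+O(v_k)$. For small $\varepsilon$ this gives $\kappa_k/\kappa_{k+1}=1+O(v_k)$, and the claim follows.

The middle matrix in (11) has the orthogonal eigenvectors $(1,\pm1)$, with eigenvalues $\zeta_k^{\pm1}$. After division by $\zeta_k$ it has norm $1$ and fixes the row vector $(1,1)$. Multiplying the relations (11) over $k\in I$ therefore gives
$$\frac{u_{n+1}+p_{n+1}}{\prod_{k\in I}\zeta_k}=u_j+p_j+O(\varepsilon)\,|(u_j,p_j)| .$$
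Here $u_j+p_j=\zeta_j/\kappa_j$ and $u_j-p_j=-\zeta_j^{-1}/\kappa_j$, so $|(u_j,p_j)|\le|\zeta_j/\kappa_j|$. Hence, for small $\varepsilon$, the function
$$f=\frac{\kappa_j}{\zeta_j}\cdot\frac{u_{n+1}+p_{n+1}}{\prod_I\zeta_k}=\kappa_j\cdot\frac1{\zeta_j}\cdot\frac1{\kappa_{n+1}}\cdot\Big(\zeta_{n+1}-\frac{u_n}{u_{n+1}}\Big)\cdot\frac{u_{n+1}}{\prod_I\zeta_k}$$
satisfies $|f-1|\le\frac12$ on $\mathcal D$. The first four factors on the right are tame, and the last has logarithmic derivative $R_I$. So $|R_I(z_0)|\le6/y$. ∎

**Proof of (3).** Let $z\in\Gamma_\sigma$ and $y=\operatorname{Im}z$. Suppose that deleting an index $k$ from $I$ leaves the intervals $I'$ and $I''$, possibly empty. The function
$$\frac{\det(z-J_{I'})\det(z-J_{I''})}{\det(z-J_I)}=\big((z-J_I)^{-1}\big)_{kk}$$
is tame, and $|s_k\kappa_k|^{-1}\le1/y$. Therefore
$$|R_I-R_{I'}-R_{I''}|\le2/y.\tag{12}$$

Take a partition realizing $E(|z|)$ and intersect it with $[0,N]$. From each piece delete its last index. By cutting, delete at most $1/\varepsilon$ further indices from each piece, so that the Lemma applies to every remaining run. In total at most $(1+1/\varepsilon)E(|z|)$ indices are deleted. So (12) and the Lemma give
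$$\Big|\frac{P_{N+1}'(z)}{P_{N+1}(z)}-\sum_{k\le N}\frac1{s_k\kappa_k}\Big|\le\frac{C\,E(|z|)}y .$$
By (9) and (10), replacing $P_{N+1}$ by the first component of $c_N$ changes the left side by at most $1/y$. That component tends to $-B$ locally uniformly, and $B(z)\neq0$. Letting $N\to\infty$ proves (3).

**Proof of (4).** Integrating (3) from $z/|z|$ to $z$ proves (4) for $\log|B|$. The Christoffel–Darboux formula, written in terms of $c_N$, gives in the limit
$$yP(z)^2=|B(z)|^2\operatorname{Im}\big(-D(z)/B(z)\big).$$
The last factor is positive and harmonic in $\mathbb C_+$. By Harnack's inequality its logarithm is $O(\log|z|)$ as $z\to\infty$ in $\Gamma_\sigma$. Since $E\ge1$, (4) also holds for $\log P$. ∎

## 6. Proofs of the corollaries

We use standard facts on entire functions from [L]. Hadamard's theorem gives
$$\log|B(iy)|=\frac12\sum_k\log\Big(1+\frac{y^2}{z_k^2}\Big),\qquad-\operatorname{Im}\frac{B'(z)}{B(z)}=\sum_k\frac{\operatorname{Im}z}{|z-z_k|^2}.\tag{13}$$
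If the zeros have convergence exponent less than $1$, then $B=-\prod(1-z/z_k)$, because $B$ has zero exponential type. So in all cases $\rho$ is the convergence exponent of the zeros. By (13), it is also the growth exponent of $\log|B(iy)|$. Here the growth exponent of a function $F$ means $\limsup\log F(y)/\log y$.

### Proof of Corollary 3

(a) The function $U(iy)=\frac12\int\log(1+y^2/x^2)\,d\omega(x)$ is increasing, and it is $O(y)$ on $(0,\infty)$ by (8). For $0<p<1$,
$$\int_0^\infty U(iy)\,y^{-1-p}\,dy=c_p\sum_n s_n^{-p}\int_0^\pi|t_n+\cos\phi|^{-p}\,d\phi .$$
When $|t_n|$ stays away from $1$, the inner integral is comparable to $(1+|t_n|)^{-p}$. When $\eta=\big|1-|t_n|\big|$ is small and $p\ne\frac12$, it is comparable to
$$\int_0^1|u^2\pm\eta|^{-p}du\asymp\eta^{-(p-1/2)_+}.$$
So the $n$th term is comparable to $L_n^{-p}(L_n/m_n)^{(p-1/2)_+}$, and $U(iy)$ has growth exponent $\rho_*$. By (4), $\log|B(iy)|=U(iy)+O(y^q)$. This proves (a).

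(b) By (4), the upper limit in the statement is the indicator of $B$ at $\theta$. If $\tau<\infty$, the indicator is continuous and even, and its maximum is $\tau$. If the indicator is finite at $\pi/2$, then (13) gives $n_\pm(r)=O(r^\rho)$, and hence $\tau<\infty$. So the formula also holds when $\tau=\infty$.

(c) Let $\Lambda(r)=\sum\min(1,r/b_n)$. Theorem 1(a) gives $\Lambda(r)\le C(1+\log M(r))$. Since $g(t)=0$ and $g(iu-t)\ge\operatorname{arsinh}u$ for $u>0$, we also have $\Lambda(r)\le CU(ir)$. Thus either both sides of the formula are infinite, or $\Lambda(r)=O(r^\rho)$. Assume the latter.

Fix $K$ and split $\mathbb N_0$ into blocks of $K$ consecutive integers. Let $W_j$ be the sum of $\ell_n+h_n$ over the $j$th block. Since $v_n\to0$, all but finitely many blocks are slow and satisfy $W_j\le CK/b_n$ for each of their indices $n$. Here $C$ is independent of $K$.

Apply cutting, with $\varepsilon=1$, to the numbers $\min(2,rW_j)$ for these blocks. The deleted blocks are slow and the remaining runs are light. Therefore
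$$E(r)\le C_K+2\sum_j\min(2,rW_j)\le C_K+CK^{-1}\Lambda(Kr)\le C_K+CK^{\rho-1}r^\rho .$$
As $K$ is arbitrary, $E(r)=o(r^\rho)$, and (b) applies.

(d) Let $p$ be the index of $\varphi$. The measures $A\mapsto\omega(rA)/\varphi(r)$ converge vaguely to the measure $\mu$ with density $p\Delta_\pm|x|^{p-1}$ on $\pm x>0$. By Potter's bounds, their masses on $[-R,R]$ are $O(R^{3/2})$, uniformly for $R\ge1$ and large $r$. So their Poisson integrals converge to that of $\mu$.

Let $\nu$ be the counting measure of the zeros of $B$. Apply (3) at the point $rz$, take imaginary parts, and use (13). It follows that the Poisson integrals of $A\mapsto\nu(rA)/\varphi(r)$ have the same limit at every $z\in\mathbb C_+$. By the continuity theorem for the Herglotz representation, these measures converge vaguely to $\mu$. Since $\mu$ has no atoms, (d) follows. ∎

### Proof of Corollary 4

For large $n$ choose $t_n$ as in the table, and put $t_n=0$ for the remaining $n$.

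| Case | $t_n$ | Size of $h_n$ |
|---|---|---|
| $t<1$ | $a_n/s_n$ | $n^{-\beta}$ |
| $t=1$, $\gamma>0$ | $1-\gamma/(2n)$ | $n^{1/2-\beta}$ |
| $t=1$, $\gamma=0$ | $1-n^{-2}$ | $n^{1-\beta}$ |

In each case $a_n/s_n-t_n=O(n^{-2})$ and $v_n=O(1/n)$. Also $\sum_{n\ge N}(\ell_n+h_n)=O(N^{-\alpha})$ for some $\alpha>0$. Taking $N=\lceil r^{1/\alpha}\rceil$ in (2) gives $E(r)=O(\log r)$, and (4) proves the first assertion.

By Corollary 3(d), it remains to find the asymptotics of $\sum_n\omega_n^\pm(r)$, where $\omega_n^\pm(r)=\omega_n\{0<\pm x\le r\}$.

*Case (i).* With $\rho=1/\beta$,
$$r^{-\rho}\sum_n\omega_n^\pm(r)=\int_0^\infty\omega^\pm_{\lfloor ur^\rho\rfloor}(r)\,du .$$
The integrand tends to $\pi^{-1}\big|\{\phi\in(0,\pi):0<\pm2u^\beta(t+\cos\phi)\le1\}\big|$.

An arcsine law satisfies $\omega_n^\pm(r)\le C\sqrt{r/s_n}$. Taking $z=ir$ in (8) also gives $\omega_n^\pm(r)\le2rh_n$. So we have the integrable majorant $C\min(1,u^{-\beta/2})$ if $\beta>2$, and $C\min(1,u^{-\beta})$ if $t<1$. Dominated convergence and Fubini's theorem give the stated $\Delta_\pm$.

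*Cases (ii) and (iii).* For large $n$, the measure $\omega_n$ has density $\pi^{-1}((x+m_n)(L_n-x))^{-1/2}$ on $(-m_n,L_n)$. Here $m_n\sim\gamma n^{\beta-1}$ and $L_n\sim4n^\beta$.

Put $N=r^{1/\beta}\sqrt{\log r}$. The terms with $n<N$ contribute $O(N)$, which is negligible in both cases. Uniformly for $n\ge N$,
$$\omega_n^\pm(r)=(1+o(1))\,\frac{\big|\sqrt{(m_n\pm r)_+}-\sqrt{m_n}\big|}{\pi n^{\beta/2}} .$$

Let $\beta=2$. The terms with $n>r$ contribute $O(\sqrt r)$. For $n\le r$, the numerator is $\sqrt r+O(\sqrt n)$ for the plus sign and $O(\sqrt n)$ for the minus sign. Since $\sum_{N\le n\le r}1/n\sim\frac12\log r$, we obtain (ii). In particular the order is $\frac12$ and the type is infinite.

Let $\beta<2$ and $\rho=1/(2\beta-2)$. Write the sum as an integral by setting $n=\lceil u(r/\gamma)^{2\rho}\rceil$. Dominated convergence applies with the majorant $Cu^{-\beta/2}\min(1,u^{(1-\beta)/2})$. After the substitution $v=u^{\beta-1}$ it gives
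$$\Delta_\pm=\frac{2\rho\,\gamma^{1/2-\rho}}\pi\int_0^\infty\big|\sqrt{(v\pm1)_+}-\sqrt v\big|\,v^{\rho-3/2}\,dv .$$
The difference of roots equals $\frac12\int_0^1(v\pm x)^{-1/2}\mathbf 1_{\{v\pm x>0\}}\,dx$. Moreover,
$$\int_0^\infty\frac{v^{\rho-3/2}\,dv}{\sqrt{v+x}}=x^{\rho-1}\operatorname{Beta}(\rho-\tfrac12,1-\rho),\qquad\int_x^\infty\frac{v^{\rho-3/2}\,dv}{\sqrt{v-x}}=x^{\rho-1}\operatorname{Beta}(\tfrac12,1-\rho).$$
Integrating over $x\in(0,1)$ proves (iii).

Finally, consider a canonical product of order $\rho\in(0,1)$ whose zeros are real and satisfy $n_\pm(r)/r^\rho\to\Delta_\pm$. By [L], its indicator on $[0,\pi]$ is
$$\frac\pi{\sin\pi\rho}\big[\Delta_+\cos\rho(\pi-\theta)+\Delta_-\cos\rho\theta\big].$$
Taking the maximum gives (5). ∎

## References

[A] N. I. Akhiezer, *The Classical Moment Problem*, Oliver & Boyd, 1965.

[BP] C. Berg, H. L. Pedersen, On the order and type of the entire functions associated with an indeterminate Hamburger moment problem, *Ark. Mat.* 32 (1994).

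[BS] C. Berg, R. Szwarc, On the order of indeterminate moment problems, *Adv. Math.* 250 (2014), 105–143.

[Bo] I. Bochkov, Polynomial birth–death processes and the second conjecture of Valent, arXiv:1712.03571.

[DS] P. Deift, B. Simon, Almost periodic Schrödinger operators III, *Comm. Math. Phys.* 90 (1983).

[KV] A. Kuijlaars, W. Van Assche, The asymptotic zero distribution of orthogonal polynomials with varying recurrence coefficients, *J. Approx. Theory* 99 (1999).

[L] B. Ya. Levin, *Distribution of Zeros of Entire Functions*, AMS, 1980, Chapters I–II.

[LRW] M. Langer, J. Reiffenstein, H. Woracek, Eigenvalue distribution of canonical systems: trace class and sparse spectrum, preprint.

[P] R. Pruckner, Density of the spectrum of Jacobi matrices with power asymptotics, arXiv:1704.06789.

[PRW] R. Pruckner, R. Romanov, H. Woracek, Bounds on order of indeterminate moment sequences, arXiv:1512.08146.

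[R1] J. Reiffenstein, Growth estimates for Nevanlinna matrices of order larger than one half, arXiv:2501.11400.

[R2] J. Reiffenstein, Nevanlinna matrix estimates without regularity conditions, preprint.

[RW] J. Reiffenstein, H. Woracek, Spectral properties of canonical systems: discreteness and distribution of eigenvalues, arXiv:2504.00182.

[Ro] R. Romanov, Order problem for canonical systems and a conjecture of Valent, arXiv:1502.04402.
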